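\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbf R}
\def\H{\mathbb H}
\def\D{\mathcal D}
\def\Q{\mathcal Q}
\def\le{\leqslant}
\def\ge{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Sharp Adams inequalities under the Poincar\'e deficit]
{Sharp Adams inequalities of every order under the Poincar\'e deficit in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sharp Adams inequality with exact growth in $\H^n$ remains true when the full Poincar\'e term, with its best constant, is subtracted from the constraint. This holds in every dimension and for every real order between $0$ and $n$. Under the same constraint we prove the Adams inequality without denominator and a Hardy--Adams inequality. For both Adams inequalities we determine all the admissible non-decreasing nonlinearities. The proofs rest on a rearrangement improvement of the sharp $L^p$ Poincar\'e inequality, valid for all orders and all $1<p<\infty$. The inequalities extend to every complete manifold that satisfies the isoperimetric inequality of $\H^n$.
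\end{abstract}

\maketitle

\section{Introduction}

Functions in $W^{m,n/m}$ need not be bounded, but they are exponentially integrable. On domains of finite measure in $\R^n$, the best exponent was found by Moser \cite{Moser} for $m=1$ and by Adams \cite{Adams} for all $m<n$. On spaces of infinite volume, the admissible growth depends on the lower order term in the constraint. In the hyperbolic space that term may have a negative sign, and this paper deals with the extreme case.

\subsection{Adams inequalities on $\R^n$}

Let $1\le m<n$, $p=n/m$, and $p'=p/(p-1)$. Let $\beta(n,m)$ be Adams' constant, and let $\Phi_p(t)=\sum_{j\ge p-1}t^j/j!$, where $j$ runs over integers. The inequality with exact growth states that
\begin{equation}\label{AR}
\int_{\R^n}\frac{\Phi_p(\beta(n,m)|u|^{p'})}{(1+|u|)^{p'}}\,dx\le C\|u\|_p^p
\quad\text{if }\|\nabla^m u\|_p\le1.
\tag{A${}^{\R}_{e}$}
\end{equation}
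Ibrahim, Masmoudi, and Nakanishi \cite{IMN} discovered it in the plane, where they also characterized the admissible nonlinearities. Lu, Tang, and Zhu \cite{LTZ} proved it for $m=2$, Masmoudi and Sani \cite{MS} for all integers $m$, and Qin \cite{Qin} for fractional orders.

\subsection{Adams inequalities on $\H^n$}

We write $dV_g$, $\nabla_g$, and $\Delta_g$ for the volume element, the gradient, and the Laplace--Beltrami operator of $\H^n$, $n\ge2$. As usual, $\nabla_g^m$ is $\Delta_g^{m/2}$ for even $m$ and $\nabla_g\Delta_g^{(m-1)/2}$ for odd $m$.

\subsubsection{Inequalities under the Dirichlet norm}

Fontana and Morpurgo \cite{FM} showed that
\begin{equation}\label{AH}
\sup_{\|\nabla^m_gu\|_p\le1}\int_{\H^n}\Phi_p(\beta(n,m)|u|^{p'})\,dV_g<+\infty.
\tag{A${}^{\H}_{u}$}
\end{equation}
The analog of \eqref{AR} in $\H^n$ is due to Lu and Tang \cite{LT} for $m=1$. For $m=2$ it is the main theorem of Ng\^o and Nguyen \cite[Theorem 1.1]{NN}. Morpurgo and Qin \cite{MQ} later obtained exact growth inequalities of integer order on Cartan--Hadamard manifolds with curvature between two negative constants. They also introduced the versions with $\|u\|_q^q$, $q\ge1$, on the right hand side. All these results assume $\|\nabla_g^mu\|_p\le1$.

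\subsubsection{Inequalities under the Poincar\'e deficit}

In $\H^n$ one has $\Lambda\|u\|_p\le\|\nabla_g^mu\|_p$, and the best constant $\Lambda$ was computed in \cite{NN2}. The weakest constraint of the form $\|\nabla_g^mu\|_p^p-\lambda\|u\|_p^p\le1$ that can give any bound is therefore
\begin{equation}\label{deficit}
\|\nabla_g^mu\|_p^p-\Lambda^p\|u\|_p^p\le1 .
\end{equation}
This condition does not even bound $\|u\|_p$. The following is known about it.
\begin{itemize}
\item For $m=1$, Nguyen \cite{N18} proved the exact growth inequality under \eqref{deficit}. The inequality without denominator goes back to Wang and Ye \cite{WY} for $n=2$. For $n\ge3$ it was conjectured by Mancini, Sandeep, and Tintarev \cite{MST} and proved in \cite{N19,LLWY}; see \cite{DGLL} for a recent refinement.
\item For $p=2$, Hardy--Adams inequalities were obtained by Fourier analysis in \cite{LY,LLY18,LLY20,Bho}. For exact growth and radial functions in $\H^4$, see \cite{N18b}.
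\item For $m\ge2$ and $n\ge2m+1$, Nguyen \cite{N20} proved \eqref{AH} when a term $\lambda\|u\|_p^p$ with $\lambda<\Lambda^p$ is subtracted. Under \eqref{deficit} he bounded the exponential integral against the Lebesgue measure of the ball model if $m\ge3$ and $n\ge2m+1$. He left the case $m=2$ open.
\end{itemize}
We are not aware of any result under \eqref{deficit} for $p<2$. Nor do we know of an exact growth inequality under \eqref{deficit} for $m\ge2$ and $p\ne2$.

\subsection{Main results}

We let $\D^\alpha$ denote an operator of one of two kinds:
\[
\text{(L)}\quad \D^\alpha=(-\Delta_g)^{\alpha/2},\ \alpha>0\text{ real};\qquad
\text{(G)}\quad \D^\alpha=\nabla_g(-\Delta_g)^{k},\ \alpha=2k+1 ,
\]
where $k\ge0$ is an integer. Up to sign, every $\nabla_g^m$ is among them. For $1<p<\infty$, the space $W^{\alpha,p}$ is the domain of $\D^\alpha$ in $L^p$. In case (G) this means that $u$ is in the domain of $(-\Delta_g)^k$ and $(-\Delta_g)^ku\in W^{1,p}$. On $\H^n$ it is the usual Sobolev space, in which $C_0^\infty$ is dense \cite{Str}. We set
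\[
\lambda_p=\frac{(n-1)^2}{pp'},\qquad
\Lambda=\begin{cases}\lambda_p^{\alpha/2}&\text{in case (L)},\\ \frac{n-1}{p}\lambda_p^{k}&\text{in case (G)},\end{cases}
\]
and
\[
\Q(u)=\|\D^\alpha u\|_p^p-\Lambda^p\|u\|_p^p .
\]
Let $\Omega_n$ be the volume of the Euclidean unit ball. For $0<\alpha<n$ put
\[
\gamma_\alpha=\frac{\pi^{n/2}2^\alpha\Gamma(\alpha/2)}{\Gamma((n-\alpha)/2)},\qquad
\gamma=\begin{cases}\gamma_\alpha&\text{in case (L)},\\ 2k\gamma_{2k}&\text{in case (G), }k\ge1,\\ n\Omega_n&\text{in case (G), }k=0,\end{cases}
\]
and $\beta=\gamma^{n/(n-\alpha)}/\Omega_n$. For $\D^\alpha=\pm\nabla_g^m$ we have $\beta=\beta(n,m)$.

Our first result is the inequality with exact growth.

\begin{theorem}\label{thm1}
Let $0<\alpha<n$, $p=n/\alpha$, and $1\le q<\infty$. There is a constant $C$ such that every $u\in W^{\alpha,p}(\H^n)$ with $\Q(u)\le1$ satisfies
\begin{equation}\label{E}
\int_{\{|u|\ge1\}}\frac{\exp(\beta|u|^{p'})}{|u|^{q/(p-1)}}\,dV_g\le C\|u\|_q^q .
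\tag{AP${}^{\H}_{e}$}
\end{equation}
Moreover, a non-decreasing function $G:[0,\infty)\to[0,\infty)$ satisfies $\int_{\H^n}G(|u|)\,dV_g\le C_G\|u\|_q^q$ for all these $u$ if and only if
\begin{equation}\label{G1}
G(t)=O(t^q)\ \text{ as }t\to0,\qquad
G(t)=O\big(t^{-q/(p-1)}e^{\beta t^{p'}}\big)\ \text{ as }t\to\infty .
\end{equation}
These conditions are necessary even under the constraint $\|\D^\alpha u\|_p\le1$.
\end{theorem}

Without the norm on the right hand side, the denominator disappears and a logarithm appears at the origin.

\begin{theorem}\label{thm2}
Let $0<\alpha<n$ and $p=n/\alpha$. There is a constant $C$ such that every $u\in W^{\alpha,p}(\H^n)$ with $\Q(u)\le1$ satisfies
\begin{equation}\label{U}
\int_{\{|u|\ge1\}}\exp(\beta|u|^{p'})\,dV_g\le C .
\tag{AP${}^{\H}_{u}$}
\end{equation}
Moreover, for a non-decreasing $G:[0,\infty)\to[0,\infty)$, the integral $\int_{\H^n}G(|u|)\,dV_g$ is bounded over these $u$ if and only if
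\begin{equation}\label{G2}
\int_0^t\frac{G(s)}{s^{p+1}}\,ds=O\Big(\frac1{\log(1/t)}\Big)\ \text{ as }t\to0,\qquad
G(t)=O\big(e^{\beta t^{p'}}\big)\ \text{ as }t\to\infty .
\end{equation}
\end{theorem}

In the customary notation these theorems give the following.

\begin{corollary}\label{cor}
Let $0<\alpha<n$, $p=n/\alpha$, and $\Q(u)\le1$. Then
\begin{align}
\int_{\H^n}\frac{\Phi_p(\beta|u|^{p'})}{(1+|u|)^{p'}}\,dV_g&\le C\|u\|_p^p,\label{c1}\\
\int_{\H^n}\frac{\Phi_p(\beta|u|^{p'})}{\log^2(e+1/|u|)}\,dV_g&\le C,\label{c2}\\
\int_{\mathbb B^n}\exp(\beta|u|^{p'})\,dx&\le C,\label{c3}
\end{align}
where $dx$ is the Lebesgue measure on the ball model $\mathbb B^n$. If $p$ is not an integer, the logarithm in \eqref{c2} can be omitted. If $p$ is an integer, its exponent $2$ cannot be lowered.
\end{corollary}

For $\alpha=2$, inequality \eqref{c1} is the main theorem of \cite{NN} with $\|\Delta_gu\|_{n/2}\le1$ replaced by
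\[
\int_{\H^n}|\Delta_gu|^{n/2}dV_g-\Big(\frac{2(n-2)(n-1)^2}{n^2}\Big)^{n/2}\int_{\H^n}|u|^{n/2}dV_g\le1 .
\]
Inequality \eqref{c3} answers the question of \cite{N20} for Lebesgue norms and removes the restriction $n\ge2m+1$. The Lorentz norms of \cite{N20} are not considered here.

Both theorems come from an improvement of the Poincar\'e inequality that holds for every $p$. Let $f^*$ be the decreasing rearrangement of $|f|$, and let
\[
\omega(t)=t^{-1/n}\ \text{ for }0<t\le1,\qquad \omega(t)=(\log(et))^{-2}\ \text{ for }t\ge1 .
\]

\begin{theorem}\label{thm3}
Let $\alpha>0$ and $1<p<\infty$. There is $\delta>0$ such that
\begin{equation}\label{P}
\Lambda^p\int_0^\infty (u^*)^p(1+\omega)^{\delta}\,dt\le\int_0^\infty\big((\D^\alpha u)^*\big)^p(1+\omega)^{-\delta}\,dt
\tag{P${}^{\H}$}
\end{equation}
for all $u\in W^{\alpha,p}(\H^n)$. The constant $\Lambda$ is sharp, even for $\delta=0$. Furthermore, if $\alpha p<n$ and $p<q\le np/(n-\alpha p)$, then
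\begin{equation}\label{PS}
\|u\|_q^p\le C\Q(u).
\tag{PS${}^{\H}$}
\end{equation}
\end{theorem}

For the gradient and $n\ge3$, the Poincar\'e--Sobolev inequality with the critical exponent was recently obtained for all $1<p<n$ by Do, Ganguly, Lam, and Lu \cite{DGLL}. We refer to their paper and to \cite{N20} for earlier cases.

Apart from the sharpness statements, our proofs use the geometry only through isoperimetry.

\begin{theorem}\label{thm4}
Let $(M,g)$ be a complete connected $n$-manifold of infinite volume. Suppose that each set of finite volume in $M$ has perimeter at least that of the ball of the same volume in $\H^n$. Then \eqref{E}, \eqref{U}, \eqref{P}, and \eqref{PS} hold on $M$ with the same constants, and \eqref{G1} and \eqref{G2} remain sufficient.
\end{theorem}

For Cartan--Hadamard manifolds with curvature at most $-1$, this hypothesis is the generalized Cartan--Hadamard conjecture. A proof of it in all dimensions is given in the recent preprint \cite{OAI}. Granting that result, Theorem \ref{thm4} also removes the lower curvature bound from the theorem of Morpurgo and Qin. Nothing else in this paper depends on \cite{OAI}.

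The paper has four further sections. Section \ref{s2} contains the estimates for rearrangements. We prove Theorem \ref{thm3} in Section \ref{s3}, Theorem \ref{thm1} in Section \ref{s4}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section \ref{s5}. Except in Subsections \ref{s3sharp}, \ref{s4sharp}, \ref{s5sharp}, and \ref{s5cor}, we work on a manifold $M$ as in Theorem \ref{thm4}, so that theorem is proved along the way.

\section{Preliminaries}\label{s2}

The letters $c$ and $C$ denote positive constants that depend only on $n$, on the exponents involved, and on $G$ when it is present.

\subsection{Rearrangement and the heat semigroup}

Let $r(t)$ be the radius of the ball of volume $t$ in $\H^n$, and let $A(t)=n\Omega_n\sinh^{n-1}r(t)$ be its perimeter. Since $\Omega_nr(t)^n\le t\le\Omega_n\sinh^nr(t)$, we have
\begin{equation}\label{A}
A'(t)=(n-1)\coth r(t),\qquad A(t)\ge(n-1)t,\qquad A(t)\ge n\Omega_n^{1/n}t^{1-1/n}.
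\end{equation}
The isoperimetric inequality gives the P\'olya--Szeg\H o principle: if $w\in W^{1,s}(M)$ and $1<s<\infty$, then $w^*$ is locally absolutely continuous and
\begin{equation}\label{PSz}
\int_0^\infty\big(A|(w^*)'|\big)^sdt\le\|\nabla_gw\|_s^s .
\end{equation}

We write $f^{**}(t)=t^{-1}\int_0^tf^*$, and $f\prec h$ if $f^{**}\le h^{**}$. Here $f$ and $h$ may live on different spaces. By the Hardy--Littlewood--P\'olya theorem and Hardy's lemma \cite[Chapter 2]{BS}, $f\prec h$ implies
\begin{equation}\label{HLP}
\int_0^\infty (f^*)^p\rho\,dt\le\int_0^\infty (h^*)^p\rho\,dt
\quad\text{for every non-increasing }\rho\ge0 .
\end{equation}
The symmetric decreasing function on $\R^n$ that is equimeasurable with $|f|$ is denoted by $f^\sharp$.

Let $P_s=e^{s\Delta_g}$, and let $E_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$ on $\R^n$. The semigroup $P_s$ is contractive on all $L^q$ and bounded analytic for $1<q<\infty$ \cite[Section 1.4]{Dav}. For these $q$ its norm decays exponentially, by \eqref{A}, Cheeger's inequality, and interpolation. Hence $(-\Delta_g)^{-\theta}=\Gamma(\theta)^{-1}\int_0^\infty s^{\theta-1}P_s\,ds$ for $\theta>0$. For $\tau>0$ we define
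\[
K_\tau=\frac1{\Gamma(\theta)}\int_0^{\tau^{2/n}}s^{\theta-1}P_s\,ds,\qquad
S_\tau=\frac1{\Gamma(\theta)}\int_{\tau^{2/n}}^\infty s^{\theta-1}(-\Delta_g)^\theta P_s\,ds ,
\]
so that
\begin{equation}\label{split}
u=K_\tau(-\Delta_g)^\theta u+S_\tau u,\qquad (-\Delta_g)^\theta K_\tau f=f-S_\tau f .
\end{equation}

\subsection{Two estimates for rearrangements}

The first estimate is the parabolic comparison principle of Bandle \cite{Ban}, in the form we need.

\begin{proposition}\label{comp}
If $f\in L^q(M)$, $1\le q<\infty$, and $s>0$, then $P_sf\prec E_s*f^\sharp$.
\end{proposition}

To state the second, we attach to $u\in W^{\alpha,p}$ the function
\begin{equation}\label{F}
F=\begin{cases}(\D^\alpha u)^*&\text{in case (L)},\\ A|(w^*)'|,\ \text{ where } w=(-\Delta_g)^ku,&\text{in case (G)}.\end{cases}
\end{equation}
By \eqref{PSz}, $\int_0^\infty F^p\le\|\D^\alpha u\|_p^p$.

\begin{proposition}\label{rearr}
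Let $0<\alpha<n$, $1<p<\infty$, and $1\le q<\infty$. There is $\eta>0$ such that, for $u\in W^{\alpha,p}$ and $0<t<\tau$,
\begin{align*}
\beta^{1-\alpha/n}u^*(t)\le{}&\int_t^\tau s^{\alpha/n-1}F\,ds+Ct^{\alpha/n-1}\int_0^tF\,ds\\
&+C\int_\tau^\infty\Big(\frac\tau s\Big)^{\eta}s^{\alpha/n-1}F\,ds+C\tau^{-1/q}\|u\|_q .
\end{align*}
\end{proposition}

\subsection{Proofs of Propositions \ref{comp} and \ref{rearr}}

\begin{proof}[Proof of Proposition \ref{comp}]
By positivity and density we may take $0\le f\in L^1\cap L^\infty$. Let $f_0\in L^1\cap L^\infty(\R^n)$ be symmetric decreasing with $f\prec f_0$. For $\xi>0$ put $v=(\xi-\Delta_g)^{-1}f$ and $v_0=(\xi-\Delta)^{-1}f_0$. Talenti's level set argument (see \cite{Tal} or \cite[Section 2]{NN}) and the last inequality in \eqref{A} give
\[
-n^2\Omega_n^{2/n}t^{2-2/n}(v^*)'(t)\le\int_0^t(f_0^*-\xi v^*)\,ds\quad\text{for a.e. }t .
\]
Equality holds with $v_0$ in place of $v$. So $Z(t)=\int_0^t(v^*-v_0^*)$ satisfies $n^2\Omega_n^{2/n}t^{2-2/n}Z''\ge\xi Z$, and $Z$ is convex wherever it is positive. Since $Z(0)=0$ and $Z'(\infty)=0$, we get $Z\le0$, that is, $v\prec v_0$. Now start from $f_0=f^\sharp$, iterate, and use $P_s=\lim_j(1-\frac sj\Delta_g)^{-j}$.
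\end{proof}

It follows that $\|P_s\|_{q\to b}\le Cs^{-\frac n2(\frac1q-\frac1b)}$ for $1\le q\le b\le\infty$. Factoring $P_s=P_{s/3}^3$ and using analyticity in the middle factor, we obtain
\begin{equation}\label{smooth}
\|(-\Delta_g)^\theta P_s\|_{q\to b}\le Cs^{-\theta-\frac n2(\frac1q-\frac1b)}\qquad(1\le q<b\le\infty).
\end{equation}
In particular, $\|S_\tau u\|_\infty\le C\tau^{-1/q}\|u\|_q$.

\begin{proof}[Proof of Proposition \ref{rearr}]
Let $0<2\theta<n$. Let $\phi$ be the decreasing rearrangement of the Euclidean kernel $\Gamma(\theta)^{-1}\int_0^{\tau^{2/n}}s^{\theta-1}E_s\,ds$, and let $\Psi(s)=\int_0^s\phi$. This kernel is at most $\gamma_{2\theta}^{-1}|x|^{2\theta-n}$ and has integral $C\tau^{2\theta/n}$. Hence
\begin{equation}\label{phi}
\phi(s)\le\gamma_{2\theta}^{-1}\Omega_n^{1-2\theta/n}s^{2\theta/n-1},\qquad s\phi(s)\le\Psi(s)\le C\tau^{2\theta/n}.
\end{equation}
Put $w=(-\Delta_g)^\theta u$. By Proposition \ref{comp}, $K_\tau w$ is majorized by the convolution of this kernel with $w^\sharp$. O'Neil's inequality \cite{ON} states that $(h*f)^{**}(t)\le th^{**}(t)f^{**}(t)+\int_t^\infty h^*f^*$. Together with \eqref{split} it gives
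\begin{equation}\label{oneil}
u^*(t)\le\frac{\Psi(t)}t\int_0^tw^*\,ds+\int_t^\infty\phi\,w^*\,ds+C\tau^{-1/q}\|u\|_q .
\end{equation}
Note that $\beta^{1-\alpha/n}=\gamma\,\Omega_n^{\alpha/n-1}$.

\smallskip\noindent\textbf{Case (L).} Take $\theta=\alpha/2$, so that $w^*=F$. Use the first bound in \eqref{phi} for $s<\tau$ and the second for $s>\tau$. This gives the claim with $\eta=\alpha/n$.

\smallskip\noindent\textbf{Case (G), $k\ge1$.} Take $\theta=k$. As in \cite[Section 5]{NN}, we insert $w^*(s)=\int_s^\infty F/A$. By Tonelli's theorem, the first two terms in \eqref{oneil} add up to
\[
\frac{\Psi(t)}t\int_0^t\frac{sF}{A}\,ds+\int_t^\infty\frac{\Psi F}{A}\,ds .
\]
By \eqref{phi} and \eqref{A}, the quotient $\Psi(s)/A(s)$ is at most $\gamma^{-1}\Omega_n^{1-\alpha/n}s^{\alpha/n-1}$ and at most $C\tau^{2k/n}s^{1/n-1}$. For $s<t$ we also have $s\Psi(t)/(tA(s))\le Ct^{\alpha/n-1}$. The claim follows with $\eta=2k/n$.

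\smallskip\noindent\textbf{Case (G), $k=0$.} Here $u^*(t)=u^*(\tau)+\int_t^\tau F/A$ and $u^*(\tau)\le\tau^{-1/q}\|u\|_q$, so \eqref{A} suffices.
\end{proof}

\section{The improved Poincar\'e inequality: Proof of Theorem \ref{thm3}}\label{s3}

For Theorem \ref{thm2} we need more weights than $\omega$. We call $\sigma$ \emph{admissible} if $\sigma=\omega+\varrho$, where $\varrho:(0,\infty)\to[0,1]$ is measurable and
\begin{equation}\label{adm}
\int_t^\infty\varrho(s)\frac{ds}s\le\frac1{\log(et)}\qquad(t\ge1).
\end{equation}
No constant below depends on $\sigma$.

\subsection{Some lemmas}

The first lemma is a Hardy inequality with logarithmic remainder. Its proof follows the vector field method of Barbatis, Filippas, and Tertikas \cite{BFT}.

\begin{lemma}\label{hardy}
Let $1<s<\infty$, and let $z\in L^s(0,\infty)$ be non-increasing and locally absolutely continuous. For every admissible $\sigma$,
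\[
\int_0^\infty(A|z'|)^sdt\ge\Big(\frac{n-1}s\Big)^s\int_0^\infty(1+c\sigma)z^sdt .
\]
\end{lemma}

\begin{proof}
Put $a=(n-1)/s$. For $0<\epsilon\le1/4$ let
\[
\zeta(t)=\epsilon\int_{\max\{t,1\}}^\infty\sigma(\xi)\frac{d\xi}\xi,\qquad y=a^{s-1}(1-\zeta).
\]
Then $0\le\zeta\le1/2$ and $\zeta^2\le4\epsilon^2\sigma$. Young's inequality gives
\[
(A|z'|)^s\ge Ay\,|(z^s)'|-(s-1)y^{s'}z^s .
\]
The function $Ay$ is increasing and vanishes at $0$, so by Tonelli's theorem
\[
\int_0^\infty(A|z'|)^sdt\ge\int_0^\infty\big[(Ay)'-(s-1)y^{s'}\big]z^sdt .
\]
Now use \eqref{A} and the Taylor estimate $s(1-\zeta)-(s-1)(1-\zeta)^{s'}\ge1-C\zeta^2$. They show that the bracket is at least
\[
a^s\Big(1-4C\epsilon^2\sigma+\frac12(\coth r(t)-1)+t|\zeta'|\Big).
\]
For $t>1$ we have $t|\zeta'|=\epsilon\sigma$. For $t<1$ we have $\coth r(t)-1\ge ct^{-1/n}\ge c\sigma/2$. A small $\epsilon$ completes the proof.
\end{proof}

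The next lemma moves a gain on the function to a gain on its derivative.

\begin{lemma}\label{holder}
Let $1\le s<p$, and let $F,h\ge0$ and $\rho\ge1$ be functions on $(0,\infty)$. If $\int\rho h^p\le\int F^sh^{p-s}<\infty$, then $\int\rho h^p\le\int F^p\rho^{1-p/s}$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\int F^sh^{p-s}\le(\int F^p\rho^{1-p/s})^{s/p}(\int\rho h^p)^{1-s/p}$.
\end{proof}

\begin{lemma}\label{grad}
Let $w\in W^{1,p}$, and let $F$ be either $A|(w^*)'|$ or $|\nabla_gw|^*$. There is $\delta=\delta(n,p)>0$ such that, for every admissible $\sigma$,
\[
\Big(\frac{n-1}p\Big)^p\int_0^\infty(w^*)^p(1+\sigma)^\delta dt\le\int_0^\infty F^p(1+\sigma)^{-\delta}dt .
\]
\end{lemma}

\begin{proof}
Fix $s=(1+p)/2$, and put $z=(w^*)^{p/s}$ and $h=\frac{n-1}pw^*$. We claim that
\[
\int_0^\infty(A|z'|)^sdt\le\Big(\frac ps\Big)^s\int_0^\infty F^s(w^*)^{p-s}dt .
\]
For the first choice of $F$ this is an identity. For the second, apply \eqref{PSz} to $|w|^{p/s}\in W^{1,s}$ and use the Hardy--Littlewood inequality. Lemma \ref{hardy} now gives $\int(1+c\sigma)h^p\le\int F^sh^{p-s}$. We conclude by Lemma \ref{holder} and the inequality $1+c\sigma\ge(1+\sigma)^c$, valid for $c\le1$.
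\end{proof}

\begin{lemma}\label{frac}
Let $0<\theta<1$, $f\in L^p$, and $u=\lambda_p^\theta(-\Delta_g)^{-\theta}f$. There are $\delta=\delta(n,p,\theta)>0$ and a non-increasing $H\ge0$ on $(0,\infty)$ such that $u\prec H$ and, for every admissible $\sigma$,
\[
\int_0^\infty H^p(1+\sigma)^\delta dt\le\int_0^\infty(f^*)^p(1+\sigma)^{-\delta}dt .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: resolvents.} For $\xi>0$ put $v_\xi=(\xi+\lambda_p)(\xi-\Delta_g)^{-1}f$. We show that, with $\rho_\xi=1+c\sigma/(\xi+\lambda_p)$,
\begin{equation}\label{res}
\int_0^\infty\rho_\xi(v_\xi^*)^pdt\le\int_0^\infty(f^*)^p\rho_\xi^{1-p}dt .
\end{equation}
By positivity, density, and Fatou's lemma, we may assume $0\le f\in C_0^\infty$ and $f\not\equiv0$. Then $v=v_\xi$ is smooth, positive, and in $L^p$.

Multiply $(\xi-\Delta_g)v=(\xi+\lambda_p)f$ by $\chi_j^2v^{p-1}$, where $\chi_j\uparrow1$ are compactly supported cut-off functions with $|\nabla_g\chi_j|\le1/j$. After integration by parts, the cross term is at most $\epsilon\int\chi_j^2v^{p-2}|\nabla_gv|^2+\epsilon^{-1}j^{-2}\|v\|_p^p$ in absolute value. Letting $j\to\infty$ and then $\epsilon\to0$, we obtain the Stroock--Varopoulos type bound
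\[
(\xi+\lambda_p)\int_Mfv^{p-1}dV_g\ge\xi\|v\|_p^p+\frac4{pp'}\|\nabla_gv^{p/2}\|_2^2 .
\]
By \eqref{PSz} and Lemma \ref{hardy} with $s=2$, the right hand side is at least $\int(\xi+\lambda_p+c\sigma)(v^*)^p$. Hence $\int\rho_\xi(v^*)^p\le\int f^*(v^*)^{p-1}$, and Lemma \ref{holder} with $s=1$ gives \eqref{res}.

\emph{Step 2: averaging.} The formula $x^{-\theta}=\frac{\sin\pi\theta}\pi\int_0^\infty\xi^{-\theta}(\xi+x)^{-1}d\xi$ shows that
\[
d\nu(\xi)=\frac{\sin\pi\theta}\pi\,\frac{\lambda_p^\theta\,d\xi}{\xi^\theta(\xi+\lambda_p)}
\]
is a probability measure and that $u=\int v_\xi\,d\nu$. Put $H=\int v_\xi^*\,d\nu$. Then $u\prec H$.

For $b>0$, consider the function $X\mapsto\int(1+cX/(\xi+\lambda_p))^{-b}d\nu$ on $[0,\infty)$. It is continuous and strictly decreasing. At $0$ it equals $1$ and has a negative derivative, and at infinity it is $O(X^{-\min\{b,\theta/2\}})$. It is therefore at most $(1+X)^{-\delta}$ for some $\delta>0$. Taking $b=p-1$ and $b=1/(p-1)$, we find $\delta>0$ with
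\[
\int\rho_\xi^{1-p}d\nu\le(1+\sigma)^{-\delta},\qquad
\Big(\int\rho_\xi^{-1/(p-1)}d\nu\Big)^{p-1}\le(1+\sigma)^{-\delta}.
\]
The second bound and H\"older's inequality give $H^p(1+\sigma)^\delta\le\int\rho_\xi(v_\xi^*)^pd\nu$. Integrate in $t$, and use \eqref{res} and the first bound.
\end{proof}

\subsection{Proof of \eqref{P} and \eqref{PS}}

\begin{proposition}\label{key}
Let $\alpha>0$ and $1<p<\infty$. There is $\delta\in(0,1]$ with the following property. For each $u\in W^{\alpha,p}$ there is a non-increasing $H\ge0$ such that $u\prec H$ and, for every admissible $\sigma$,
\begin{equation}\label{two}
\Lambda^p\int_0^\infty H^p(1+\sigma)^\delta dt\le\int_0^\infty F^p(1+\sigma)^{-\delta}dt .
\end{equation}
Here $F$ is either $(\D^\alpha u)^*$ or the function in \eqref{F}. Consequently,
\begin{equation}\label{gap}
\int_0^\infty F^p\big(1-(1+\sigma)^{-\delta}\big)dt+\Lambda^p\int_0^\infty H^p\big((1+\sigma)^\delta-1\big)dt\le\Q(u).
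\end{equation}
\end{proposition}

\begin{proof}
In case (L), write $\alpha/2=j\theta$ with $j$ an integer and $0<\theta<1$. Let $u_i=\lambda_p^{-i\theta}(-\Delta_g)^{i\theta}u$. For $0\le i<j$, let $H_i$ be given by Lemma \ref{frac} for the pair $(u_i,u_{i+1})$. Since $u_i\prec H_i$,
\[
\int(u_i^*)^p(1+\sigma)^{-\delta}\le\|u_i\|_p^p\le\int H_i^p(1+\sigma)^\delta\le\int(u_{i+1}^*)^p(1+\sigma)^{-\delta}.
\]
Chaining these inequalities gives \eqref{two} with $H=H_0$.

In case (G) with $k=0$, use Lemma \ref{grad} and $H=u^*$. For $k\ge1$, use case (L) of order $2k$ and then Lemma \ref{grad} for $w=(-\Delta_g)^ku$, taking the smaller $\delta$.

Finally, $\Q(u)\ge\int F^p-\Lambda^p\int H^p$, so \eqref{two} implies \eqref{gap}.
\end{proof}

Inequality \eqref{P} follows from \eqref{two} with $\sigma=\omega$ and from \eqref{HLP}. In particular,
\begin{equation}\label{norm}
\|(-\Delta_g)^{-\theta}\|_{p\to p}\le\lambda_p^{-\theta}\qquad(\theta>0).
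\end{equation}

From now on let $F$ be as in \eqref{F}, and put
\[
\Theta=1-(1+\omega)^{-\delta},\qquad\psi=F\,\Theta^{1/p}.
\]
Then
\begin{equation}\label{Theta}
1\le\Theta(s)^{-1}\le1+Cs^{\delta/n}\quad(s\le1),\qquad
\Theta(s)^{-1}\le C\log^2(e+s)\quad(s>0).
\end{equation}
Let $\mathcal R=\Q(u)-\int_0^\infty\psi^p$. By \eqref{gap}, \eqref{HLP}, and the monotonicity of $u^*$, we have $u^*(t)^p\int_0^t((1+\omega)^\delta-1)\le C\mathcal R$. Thus
\begin{equation}\label{decay}
u^*(t)^p\le C\mathcal R\,t^{\delta/n-1}\quad(t\le1),\qquad
u^*(t)^p\le C\mathcal R\,t^{-1}\log^2(et)\quad(t\ge1).
\end{equation}
Fix $q_0$ with $p<q_0<p/(1-\delta/n)$. Then \eqref{decay} gives
\begin{equation}\label{budget}
\int_0^\infty\psi^pdt+c\|u\|_{q_0}^p\le\Q(u).
\end{equation}

To prove \eqref{PS}, we may assume $\Q(u)\le1$ by homogeneity. By \eqref{decay}, $u^*$ is bounded in $L^q(1,\infty)$. On $(0,1)$ we apply Proposition \ref{rearr} with $\tau=1$ and the exponent $q_0$. Since $\alpha p<n$, its last two terms are bounded by H\"older's inequality, \eqref{Theta}, and \eqref{budget}. Since $\|F\|_{L^p(0,1)}\le C$, its first two terms are bounded in $L^{np/(n-\alpha p)}(0,1)$ by the one-dimensional Hardy inequalities. This proves \eqref{PS}.

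\subsection{The sharpness of $\Lambda$}\label{s3sharp}

Here $M=\H^n$ and $r=d(0,x)$. If $v$ is smooth and radial, the divergence theorem and \eqref{A} give $|\nabla_gv|\le(n-1)^{-1}(\Delta_gv)^{**}(t)$ on the sphere enclosing volume $t$. By Hardy's inequality,
\begin{equation}\label{radial}
\|\nabla_gv\|_b\le\frac{b'}{n-1}\|\Delta_gv\|_b\qquad(1<b\le\infty).
\end{equation}
Let $j=\lceil\alpha/2\rceil$. By \eqref{norm} in case (L) and \eqref{radial} in case (G), every radial $u\in C_0^\infty$ satisfies
\begin{equation}\label{reduce}
\Lambda^{-p}\Q(u)\le\|\lambda_p^{-j}\Delta_g^ju\|_p^p-\|u\|_p^p .
\end{equation}
Choose $\chi\in C_0^\infty(1/2,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,3]$. Put $v=\chi^{4j}$, $a=(n-1)/p$, and
\[
u_R=e^{-ar}v(r/R).
\]

\begin{lemma}\label{far}
For large $R$ we have $\Q(u_R)\le C/R$ and $\|u_R\|_p^p\ge cR$.
\end{lemma}

\begin{proof}
On radial functions,
\[
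e^{ar}(-\Delta_g)e^{-ar}=\lambda_p+(2a-n+1)\partial_r-\partial_r^2-(n-1)(\coth r-1)(\partial_r-a).
\]
On the support of $u_R$, the function $\coth r-1$ and its derivatives are $O(e^{-R})$. Also $|v^{(i)}|\le Cv^{1/2}$ for $i\le2j$. Hence, for a constant $c_1\in\R$,
\[
\lambda_p^{-j}(-\Delta_g)^ju_R=e^{-ar}(v+Y),\qquad Y=c_1R^{-1}v'+O(R^{-2}v^{1/2}),
\]
where $v$ and $v'$ are evaluated at $r/R$. In particular, $|Y|\le CR^{-1}v^{1/2}$.

Where $v>0$, the quantity $|v+Y|^p-v^p-pv^{p-1}Y$ is at most $Cv^{p-2}Y^2$ if $p\le2$, and at most $C(v^{p-2}Y^2+|Y|^p)$ if $p>2$. In both cases
\[
|v+Y|^p-v^p\le c_1R^{-1}(v^p)'+CR^{-2}.
\]
On $[R/2,4R]$ the measure $e^{-apr}dV_g$ reduces to $n\Omega_n2^{1-n}(1+O(e^{-R}))\,dr$, and $(v^p)'$ has integral zero. The first estimate now follows from \eqref{reduce}. The second holds because $v=1$ on $[1,3]$.
\end{proof}

Thus $\|\D^\alpha u_R\|_p/\|u_R\|_p\to\Lambda$, and Theorem \ref{thm3} is proved.

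\section{Adams inequality with exact growth: Proof of Theorem \ref{thm1}}\label{s4}

In this section $p=n/\alpha$. The plan is to apply Proposition \ref{rearr} with a scale $\tau$ that depends on $t$. Splitting the potential at a well chosen scale is also the starting point of \cite{Qin,MQ}. Our choice of scale reduces the problem directly to Adams' lemma.

\subsection{A variant of Adams' lemma}

We recall \cite[Lemma 1]{Adams}. Let $a(s,y)\ge0$ be measurable on $\R\times[0,\infty)$, with $a(s,y)\le1$ for $0<s<y$ and $\int_{\R\setminus(0,y)}a(s,y)^{p'}ds\le b^{p'}$ for all $y$. If $\varphi\ge0$ and $\int_\R\varphi^p\le1$, then
\[
\int_0^\infty\exp\Big[\Big(\int_\R a(s,y)\varphi(s)\,ds\Big)^{p'}-y\Big]dy\le C(p,b).
\]

\begin{lemma}\label{adams}
Let $\kappa>0$ and $\psi\ge0$ be functions on $(0,\infty)$ with $\int\psi^p\le1$. Let $(I_y)_{y\ge0}$ be an increasing family of intervals with $\int_{I_y}\kappa^{p'}=y$. Then the function
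\[
V(y)=\int_{I_y}\kappa\psi+b\Big(1-\int_{I_y}\psi^p\Big)^{1/p}
\]
satisfies $V(y)\le y^{1/p'}+b$ and $\int_0^\infty\exp(V(y)^{p'}-y)\,dy\le C(p,b)$.
\end{lemma}

\begin{proof}
Put $m(y)=\int_{I_y}\psi^p$ and $J(y)=\int_{I_y}\kappa\psi$. Both are absolutely continuous on bounded intervals and vanish at $0$. H\"older's inequality on $I_{y+h}\setminus I_y$ gives $J'\le(m')^{1/p}$ a.e., and on $I_y$ it gives the first claim.

Define $\varphi=(m')^{1/p}$ on $(0,\infty)$, $\varphi=(1-m(\infty))^{1/p}$ on $(-1,0)$, and $\varphi=0$ elsewhere. Then $\int_\R\varphi^p=1$ and $\int_{\R\setminus(0,y)}\varphi^p=1-m(y)$. Let $a(s,y)=1$ for $0<s<y$. For other $s$ let
\[
a(s,y)=b\,\varphi(s)^{p-1}(1-m(y))^{-1/p'},
\]
interpreted as $0$ if $m(y)=1$. This kernel satisfies Adams' hypotheses, and $V(y)\le\int a(s,y)\varphi(s)\,ds$. Since Adams' constant depends only on $p$ and $b$, the lemma follows.
\end{proof}

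\subsection{Proof of \eqref{U} and \eqref{E}}

Let $u\not\equiv0$ and $\Q(u)\le1$, and put $\kappa(s)=s^{-1/p'}\Theta(s)^{-1/p}$. For $0<t<\tau\le1$, H\"older's inequality and \eqref{Theta} give
\[
t^{-1/p'}\int_0^tF+\int_\tau^\infty\Big(\frac\tau s\Big)^\eta s^{-1/p'}F\,ds\le C\Big(\int_0^t\psi^p+\int_\tau^\infty\psi^p\Big)^{1/p}.
\]
Therefore, by Proposition \ref{rearr} and \eqref{budget},
\begin{equation}\label{main}
\beta^{1/p'}u^*(t)\le\int_t^\tau\kappa\psi+b\Big(1-\int_t^\tau\psi^p\Big)^{1/p}+C\tau^{-1/q}\|u\|_q ,
\end{equation}
where $b$ is a constant. If $\tau=1$, the last term can be omitted after enlarging $b$. Indeed, we may then use the exponent $q_0$, and \eqref{budget} gives $\|u\|_{q_0}^p\le C(1-\int_0^\infty\psi^p)$.

Now let $N=1$, or let $N=\|u\|_q^q$ if this number is less than $1$. For $0<t\le N$ define
\[
\ell(t)=\log\frac{eN}t,\qquad\tau(t)=\min\{1,N\ell(t)^{q/p}\},\qquad y(t)=\int_t^{\tau(t)}\kappa^{p'}ds .
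\]
The intervals $(t,\tau(t))$ grow as $t$ decreases, and $y$ is a decreasing, locally Lipschitz bijection of $(0,N]$ onto $[0,\infty)$. By \eqref{Theta},
\begin{equation}\label{y}
-y'(t)\ge\frac1t,\qquad y(t)\le\log\frac{\tau(t)}t+C\le C\ell(t).
\end{equation}
Let $V$ be the function of Lemma \ref{adams} for these intervals.

If $\tau(t)<1$, then $N=\|u\|_q^q$ and $\tau(t)^{-1/q}\|u\|_q=\ell(t)^{-1/p}$. So in every case \eqref{main} gives
\[
\beta^{1/p'}u^*(t)\le V(y(t))+C\ell(t)^{-1/p}.
\]
Since $V(y(t))\le C\ell(t)^{1/p'}$ and $(p'-1)/p'=1/p$, the mean value theorem yields
\[
\beta u^*(t)^{p'}\le V(y(t))^{p'}+C .
\]
By \eqref{y} we have $t/\tau(t)\le Ce^{-y(t)}$ and $dt/t\le|dy|$. Lemma \ref{adams} then gives
\begin{equation}\label{core}
\int_0^N\exp\big(\beta u^*(t)^{p'}\big)\frac{dt}{\tau(t)}\le C\int_0^\infty\exp\big(V(y)^{p'}-y\big)dy\le C .
\end{equation}

Take first $N=1$, so that $\tau\equiv1$. By \eqref{budget}, both $u^*(1)$ and $|\{|u|\ge1\}|$ are bounded. Hence \eqref{core} proves \eqref{U}. It also proves \eqref{E} when $\|u\|_q\ge1$.

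Take next $N=\|u\|_q^q<1$. Then $\{u^*\ge1\}\subset(0,N]$, and we split this set in two.

\smallskip\noindent\textbf{Case 1: $\beta(u^*)^{p'}\ge\ell/2$.} Here $(u^*)^{-q/(p-1)}\le C\ell^{-q/p}\le CN/\tau$. By \eqref{core}, this part contributes at most $CN$ to the left hand side of \eqref{E}.

\smallskip\noindent\textbf{Case 2: $\beta(u^*)^{p'}<\ell/2$.} This part contributes at most $\int_0^N(eN/t)^{1/2}dt\le CN$.

\smallskip
This proves \eqref{E}. If $G$ satisfies \eqref{G1}, we use \eqref{E} on $\{|u|\ge1\}$ and $G(|u|)\le C|u|^q$ elsewhere. Thus \eqref{G1} is sufficient.

\subsection{The sharpness of \eqref{E}}\label{s4sharp}

Let $M=\H^n$. Testing with small multiples of a fixed bump function shows that $G(t)=O(t^q)$ at $0$ is necessary. For large $t$ we use the following functions, modeled on those of Moser and Adams.

\begin{lemma}\label{near}
For each large $L$ there is $u\in W^{\alpha,p}$ such that
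\[
\|\D^\alpha u\|_p^p\le n\Omega_nL+C,\qquad\|u\|_q\le C,\qquad
u\ge\frac{n\Omega_n}\gamma L-C\ \text{ on }B(0,e^{-L}).
\]
\end{lemma}

\begin{proof}
We first bound the kernel $k_1(r)$ of $K_1$ from below. A direct computation shows that $\widetilde E_s=(r/\sinh r)^{(n-1)/2}E_s(r)$ satisfies
\[
(\partial_s-\Delta_g)\widetilde E_s=\Big[\frac{(n-1)^2}4+\frac{(n-1)(n-3)}4\Big(\frac1{\sinh^2r}-\frac1{r^2}\Big)\Big]\widetilde E_s\le\frac{n^2}4\widetilde E_s .
\]
By the maximum principle, the heat kernel is at least $e^{-n^2s/4}\widetilde E_s$. Fix $0<\epsilon<\min\{1,n-2\theta\}$. For $s\le1$ and $r\le2$, the heat kernel is thus at least $(1-Cs^{\epsilon/2}-Cr^2)E_s(r)$. Integration in $s$ gives
\begin{equation}\label{lower}
k_1(r)\ge\gamma_{2\theta}^{-1}r^{2\theta-n}-Cr^{2\theta-n+\epsilon}\qquad(0<r\le2).
\end{equation}
Put $f_\theta=r^{-2\theta}\mathbf 1_{\{e^{-L}<r<1\}}$. If $d(0,x)<e^{-L}$ and $2e^{-L}<r=d(0,y)<1$, then $r/2\le d(x,y)\le r+e^{-L}$. So \eqref{lower} gives
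\begin{equation}\label{peak}
K_1f_\theta\ge\gamma_{2\theta}^{-1}n\Omega_nL-C\quad\text{on }B(0,e^{-L}).
\end{equation}
Next, choose $1\le b\le q$ with $b<n/(2\theta)$ and $1/b-1/q<2\theta/n$. Then $K_1$ maps $L^b$ to $L^q$, and therefore
\begin{equation}\label{size}
\|K_1(r^{-2\theta}\mathbf 1_{\{r<1\}})\|_q\le C .
\end{equation}
Finally, the function $f=f_{\alpha/2}$ satisfies $\|f\|_p^p\le n\Omega_nL+C$ and $\int(f+f^{p-1})\,dV_g\le C$. Hence
\begin{equation}\label{pert}
\big\|f+|h|\big\|_p^p\le n\Omega_nL+C\quad\text{whenever }\|h\|_p+\|h\|_\infty\le C .
\end{equation}

\smallskip\noindent\textbf{Case (L).} Take $\theta=\alpha/2$ and $u=K_1f$. By \eqref{split}, $\D^\alpha u=f-S_1f$. By \eqref{smooth}, $\|S_1f\|_p+\|S_1f\|_\infty\le C\|f\|_1\le C$. The claims follow from \eqref{peak}--\eqref{pert}.

\smallskip\noindent\textbf{Case (G).} Let $w(r)=\int_r^\infty f(s)\,ds$, so that $|\nabla_gw|=f$. If $k=0$, take $u=w$. If $k\ge1$, take $\theta=k$ and $u=K_1w$. Then
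\[
\frac{f_k-1}{2k}\le w\le\frac{r^{-2k}}{2k}\mathbf 1_{\{r<1\}},
\]
so \eqref{peak} and \eqref{size} give the last two claims. Moreover, $\D^\alpha u=\nabla_gw-\nabla_gS_1w$. Since $S_1w$ is radial, \eqref{radial} and \eqref{smooth} show that
\[
\|\nabla_gS_1w\|_b\le C\|\Delta_gS_1w\|_b\le C\|w\|_1\le C\qquad(b=p,\infty).
\]
The first claim follows from \eqref{pert}.
\end{proof}

Let $\widetilde u=(n\Omega_nL+C)^{-1/p}u$. Then $\Q(\widetilde u)\le\|\D^\alpha\widetilde u\|_p^p\le1$ and $\|\widetilde u\|_q^q\le CL^{-q/p}$. On $B(0,e^{-L})$ we have $\beta\widetilde u^{p'}\ge nL-C_0$ for a constant $C_0$. Given a large $t$, choose $L$ with $nL-C_0=\beta t^{p'}$. Since $G$ is non-decreasing,
\begin{equation}\label{test}
\int_{\H^n}G(|\widetilde u|)\,dV_g\ge cG(t)e^{-\beta t^{p'}},\qquad\|\widetilde u\|_q^q\le Ct^{-q/(p-1)}.
\end{equation}
Thus \eqref{G1} is necessary, and Theorem \ref{thm1} is proved.

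\section{Adams inequality without denominator: Proof of Theorem \ref{thm2}}\label{s5}

\subsection{The sufficiency of \eqref{G2}}

Let $\Q(u)\le1$. Since \eqref{U} has been proved, only the set $\{|u|\le1\}$ remains. For integers $j\ge1$ put
\[
t_j=|\{|u|>2^{-j}\}|,\qquad a_j=2^{jp}G(2^{1-j}).
\]
Condition \eqref{G2} forces $G(0)=0$, and so
\begin{equation}\label{dyadic}
\int_{\{|u|\le1\}}G(|u|)\,dV_g\le\sum_{j\ge1}a_j2^{-jp}t_j .
\end{equation}
As $G$ is non-decreasing, $a_j\le C\int_{2^{1-j}}^{2^{2-j}}G(s)s^{-p-1}ds$. Hence \eqref{G2} gives $\sum_{j\ge J}a_j\le C/J$ for all $J\ge1$.

Let $H$ be as in Proposition \ref{key}, and put $\epsilon=(p-1)/2$. If $t_j>0$, then $2^{-j}\le u^{**}(t_j)\le H^{**}(t_j)$. By H\"older's inequality,
\[
2^{-jp}t_j\le C\int_0^{t_j}\Big(\frac s{t_j}\Big)^\epsilon H(s)^pds .
\]
So the sum in \eqref{dyadic} is at most $C\int_0^\infty H^p\varrho$, where
\[
\varrho(s)=\sum_{j:\,t_j>s}a_j\Big(\frac s{t_j}\Big)^\epsilon\le C .
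\]
By \eqref{budget} we have $t_j\le C2^{jq_0}$, so $t_j>t\ge1$ implies $j\ge c\log(et)$. Consequently,
\[
\int_t^\infty\varrho(s)\frac{ds}s\le\frac1\epsilon\sum_{j:\,t_j>t}a_j\le\frac C{\log(et)}\qquad(t\ge1).
\]
Thus $\sigma=\omega+c\varrho$ is admissible for a constant $c$ independent of $u$. For this weight $(1+\sigma)^\delta-1\ge c'\varrho$ with $c'>0$, and \eqref{gap} gives $\int H^p\varrho\le C$. This proves the sufficiency of \eqref{G2} and completes the proof of Theorem \ref{thm4}.

\subsection{The necessity of \eqref{G2}}\label{s5sharp}

The condition at infinity follows from \eqref{test}. For the condition at $0$, we use $U=cR^{1/p}u_R$, with $c$ so small that $\Q(U)\le1$ by Lemma \ref{far}. On $R\le r\le3R$ we have $U=cR^{1/p}e^{-ar}$. Taking this value $s$ as the variable of integration, we find
\[
\int_{\H^n}G(U)\,dV_g\ge c'R\int_{cR^{1/p}e^{-3aR}}^{cR^{1/p}e^{-aR}}\frac{G(s)}{s^{p+1}}\,ds .
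\]
Put $t=e^{-aR}$. For large $R$ the interval of integration contains $[t^2,t]$. If the left hand side is bounded, it follows that
\[
\int_{t^2}^t\frac{G(s)}{s^{p+1}}\,ds\le\frac C{\log(1/t)}
\]
for all small $t$. Adding these inequalities for $t,t^2,t^4,\dots$ gives the first condition in \eqref{G2}. Theorem \ref{thm2} is proved.

\subsection{Proof of Corollary \ref{cor}}\label{s5cor}

As $t\to0$, the function $\Phi_p(\beta t^{p'})$ is comparable to $t^{p'\lceil p-1\rceil}$. This exponent equals $p$ if $p$ is an integer and exceeds $p$ otherwise. So \eqref{c1} follows from \eqref{E} with $q=p$. Inequality \eqref{c2} and the statements about the logarithm follow from the criterion \eqref{G2}. Finally, \eqref{c3} follows from \eqref{U}, because $dx\le2^{-n}dV_g$ and $\mathbb B^n$ has finite Lebesgue measure.

\end{document}
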